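\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Artin's $K(\pi,1)$ theorem for irregular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. \begin{footnotesize}The cohomology of the differential Galois group of a smooth variety maps to de Rham cohomology. The variety is a de Rham $K(\pi,1)$ if this map is bijective for all integrable connections, whatever their singularities at infinity. We prove that every smooth complex variety has a basis of open sets with this property. Affine spaces, tori and the moduli spaces $M_{0,n}$ are examples. For these varieties the Poincar\'e lemma holds in the universal Picard--Vessiot ring.\end{footnotesize}

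\section{Introduction}

\'Etale local systems, regular singular connections and arbitrary integrable connections on a smooth variety $X$ are, in each case, the representations of a group. The cohomology of this group maps to the cohomology of $X$, and $X$ is called a $K(\pi,1)$ if the map is always bijective. The local--global problem is whether every $X$ is covered by open sets of this kind. For \'etale local systems in characteristic 0 this is a theorem of M.~Artin [SGA4]. His open sets also work for regular singular connections ([K-P-T], see also [Kw], Lemma 6.19). In characteristic $p$, wild ramification defeats Artin's proof, and the positive answer is due to Achinger [A].

We solve the problem in the third setting. Let $G_X$ be the differential Galois group of all integrable connections on $X$, and let $V(E)$ be the solution space of a connection $E$. {\it One calls $X$ a de Rham $K(\pi,1)$} if $H^i(G_X,V(E))\to H^i_{dR}(X,E)$ is bijective for all $i$ and all $E$.

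Dimension one is understood. Van der Put and Reversat ([vdP-R], Section 2) identify $M/\partial M$ with a Galois cohomology group for a module $M$ over an ordinary differential field, and show that the higher groups vanish. Curves are treated in [E-H] and [B-H-T], and certain surfaces fibred in projective curves in [H-B-B]. In any dimension, Beilinson's argument [B] deals with a given cohomology class, but on an open set that depends on the class. To our knowledge, the existence of neighbourhoods that work for all connections has been open in every dimension $n\geq2$.

Artin's method is to fibre $X$ in affine curves and to pass to the direct image on the base. This fails for irregular connections. Take $X=(\A^1\setminus\{0,1\})^2$ and $E=e^{(x_1-2)(x_2-2)}$. For either projection the Euler characteristic of $E$ is $-2$ on all fibres but one, where it is $-1$. So neither direct image consists of connections. The main results are:\\
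* Every smooth variety has a basis of affine open sets that are de Rham $K(\pi,1)$ (Theorem 6.2),\\
* Every iterated fibration in punctured affine lines, in the sense of Definition 2.3, and every finite \'etale cover of one, is a de Rham $K(\pi,1)$,\\
* For these varieties a single extension of $E$ kills all its higher de Rham cohomology, and the cohomological dimension of $G_X$ equals $\dim X$.\\

One idea comes from [vdP-R]. The comparison is deduced from the acyclicity of the universal Picard--Vessiot ring. The new ingredient is a non-linear transform of Fourier type, with $n-1$ parameters, which replaces the fibration. Its use is modelled on the way Beilinson [B] and Nori [N] kill cohomology classes, and on the equality of the two Fourier transforms in [K-L]. The estimate behind it is a tameness condition in the spirit of [Br].

\section{$H^i_{dR}(X,E)$ as a Galois cohomology group}

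Varieties are smooth, connected and defined over $\C$. A {\it connection} is an algebraic vector bundle with an integrable connection. No condition is imposed at infinity. For a regular function $\phi$ we write $e^\phi$ for $(\cO,d+d\phi)$.

Fix a point of $X$ and let $V(E)$ be the fibre of $E$ at this point. The functor $V$ identifies the connections on $X$ with the finite dimensional representations of an affine group scheme $G_X$. The regular representation $\C[G_X]$ corresponds to a direct limit of connections $U_X$, the {\it universal Picard--Vessiot ring}. It is injective among the direct limits of connections, and each of these embeds in a direct sum of copies of $U_X$ (see [Jan], I.3).

De Rham cohomology is a cohomological functor that commutes with direct limits, and $H^0_{dR}(X,E)=V(E)^{G_X}$. This gives the maps $H^i(G_X,V(E))\to H^i_{dR}(X,E)$. We say that an inclusion of connections $E\subset N$ {\it kills} a class $\xi\in H^i_{dR}(X,E)$ if the image of $\xi$ in $H^i_{dR}(X,N)$ is zero.

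\begin{proposition} The following are equivalent.\\
{\rm (a)} $X$ is a de Rham $K(\pi,1)$.\\
{\rm (b)} Every class in $H^i_{dR}(X,E)$, for every $i\geq1$ and every $E$, is killed by some inclusion of connections.\\
{\rm (c)} $H^i_{dR}(X,U_X)=0$ for all $i\geq1$.
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Embed $V(E)$ in a sum of copies of $\C[G_X]$. A class of positive degree dies there, hence already in a finite dimensional submodule.

(b)$\Rightarrow$(c). A class for $U_X$ comes from a connection $E\subset U_X$ and is killed by some $E\subset N$. Since $U_X$ is injective, $E\to U_X$ extends to $N$.

(c)$\Rightarrow$(a). By (c), de Rham cohomology is effaceable on the category of direct limits of connections. So it is the derived functor of $H^0$.
\end{proof}

\begin{lemma} Let $f:X'\to X$ be finite \'etale. Then $X'$ is a de Rham $K(\pi,1)$ if and only if $X$ is one.
\end{lemma}
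\begin{proof} We use (b) and the equality $H^i_{dR}(X',E')=H^i_{dR}(X,f_*E')$. If $f^*E\subset N'$ kills $f^*\xi$, then $E\subset f_*f^*E\subset f_*N'$ kills $\xi$. Conversely, suppose that $f_*E'\subset N$ kills a class. Then the push-out of $f^*f_*E'\subset f^*N$ along $f^*f_*E'\to E'$ kills the corresponding class for $E'$.
\end{proof}

\begin{definition} A {\em tower} of dimension $n$ is a variety $X=X_n\subset\A^n$ obtained as follows. $X_0$ is a point, and
\[X_l=\{(b,x_l)\in X_{l-1}\times\A^1\ |\ h_l(b,x_l)\neq0\},\]
where $h_l\in\cO(X_{l-1})[x_l]$ is monic and its discriminant is a unit of $\cO(X_{l-1})$. We allow $h_l=1$.
\end{definition}

\begin{lemma} Every neighbourhood of a point of a variety contains a neighbourhood that is finite \'etale over a tower.
\end{lemma}
\begin{proof} We may suppose that the given neighbourhood $X$ is closed in some affine space, has dimension $n$, and that the point is the origin. A general linear subspace of codimension $n$ through $0$ misses the points at infinity of $X$. By Bertini's theorem it meets $X$ transversally. The projection along this subspace is a finite map $X\to\A^n$, which is \'etale above a set $\{h\neq0\}$ with $h$ square free and $h(0)\neq0$.

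It suffices to find, after a linear change of coordinates, a tower inside $\{h\neq0\}$ that contains $0$. In general coordinates $h$ is monic in $x_n$ up to a constant, and, again by Bertini, $h(0,\dots,0,x_n)$ has simple roots. So the discriminant of $h$ does not vanish at $0\in\A^{n-1}$. By induction it is a unit on a tower $X_{n-1}$ containing $0$. Take $h_n=h$.
\end{proof}

\section{On holonomic modules and integral closure}

We list the tools that will be used; [H-T-T] is a reference for the first three. $D(X)$ is the bounded derived category of $\cD_X$-modules with holonomic cohomology, and $f_*,f_!$ are the two direct images. For a smooth map $f$ we write $f^\circ$ for the exact inverse image functor. The connections are the $\cD_X$-modules that are coherent over $\cO_X$, and $H^i_{dR}(X,E)=\Hom_{D(X)}(\cO_X,E[i])$.

\begin{fact} {\rm (1)} If $f$ is smooth of relative dimension $e$, then $f^\circ[-e]$ is left adjoint to $f_*$, and $f^\circ[e]$ is right adjoint to $f_!$.\\
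{\rm (2)} The natural map $f_!\to f_*$ is an isomorphism for proper $f$. For affine $f$, the functor $f_*$ preserves $D^{\leq0}$ and $f_!$ preserves $D^{\geq0}$.\\
{\rm (3)} Both direct images commute with external products, and with tensoring by $e^\phi$ for a function $\phi$ on the target.\\
{\rm (4)} The objects of $D(Y)$ supported at a point $0$ form a category equivalent to that of the finite dimensional graded vector spaces. They are the direct sums of shifts of the module $\delta_0$.
\end{fact}

\begin{fact} Let $j:W\to Z$ be the complement of an effective divisor $D$ and let $\cM$ be a connection on $W$. Suppose that $j_*\cM$ has a coherent $\cO_Z$-submodule $\cE$ such that $\cE(kD)$ generates $j_*\cM$ over $\cD_Z$ for every $k\in\mathbb{Z}$. Suppose the same for the dual $\cM^\vee$. Then $j_!\cM\to j_*\cM$ is an isomorphism.
\end{fact}
Both sides are modules, since $j$ is affine. The cokernel is supported on $D$. So $\cE(kD)$ maps to zero in it for $k\ll0$, and the cokernel vanishes. The kernel is dual to the cokernel of $j_!\cM^\vee\to j_*\cM^\vee$.

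\begin{fact} Let $f:Z=X\times P\to X$ be the projection, with $P$ projective. Let $\cD_{Z/X}$ be the sheaf of differential operators along the fibres. If a holonomic module $\mathcal N$ is generated over $\cD_{Z/X}$ by a coherent $\cO_Z$-submodule, then the cohomology sheaves of $f_*\mathcal N$ are connections.
\end{fact}
As a complex of $\cO_X$-modules, $f_*\mathcal N$ is, up to a shift, the derived direct image of the relative de Rham complex. The $\cD_{Z/X}$-module $\mathcal N$ has a left resolution by modules $\cD_{Z/X}\otimes_{\cO_Z}\mathcal F$ with $\mathcal F$ coherent. For such a module the direct image is $Rf_*(\omega_{Z/X}\otimes\mathcal F)$, which has coherent cohomology. The functor has finite amplitude, so the same holds for $\mathcal N$.\\

From now on $O=\C[[\tau]]$ and $K=\C((\tau))$. The $\tau$-adic absolute value $|\cdot|$ is extended to $\overline K$. It is trivial on $\C$, so {\it non-zero integers have absolute value $1$}. An {\it arc} on $Z$ is an element of $Z(O)$.

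\begin{fact}[Brian\c{c}on--Skoda] Let $W\subset Z$ be open and dense, let $z\in Z$ and $\phi,\phi_1,\dots,\phi_N\in\cO_{Z,z}$. Suppose that $|\phi|\leq\max_i|\phi_i|$ on every arc with centre $z$ and generic point in $W$. Then $\phi^N\in I:=(\phi_1,\dots,\phi_N)$.
\end{fact}
We may assume $I\neq0$. Take a smooth modification on which $I$ and $I+(\phi)$ become invertible. General arcs through the points above $z$ show that these two ideals agree there. Thus $\phi$ is integral over $I$. In a regular ring, the integral closure of $I^N$ is contained in $I$ when $I$ has $N$ generators [L-S].

\section{Formal arcs on a tower}

In this section and the next, $X$ is a tower of dimension $n\geq2$ and $\partial_l=\partial/\partial x_l$. The aim is to construct a family of functions on $X$ whose gradient is large along the arcs that go to infinity.\\

\noindent{\it Description of the boundary of $X$.}\\
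Put $\beta_l=x_l+\partial_lh_l/h_l\in\cO(X_l)$. For $x\in X(K)$ put $\sigma_l=\max(1,|\beta_1|,\dots,|\beta_l|)$, with $\sigma_0=1$. We write $u\sim v$ for $|u-v|<|v|$.

\begin{lemma} {\rm (1)} The map $(\beta_1,\dots,\beta_l):X_l\to\A^l$ is finite.\\
{\rm (2)} There is an integer $c_0\geq1$ such that, for all $l$ and all $x\in X(K)$ with $|\beta_l|>\sigma_{l-1}^{c_0}$, one of the following holds:
\[{\rm (i)}\ \ |\partial_l\beta_l|=|\beta_l|^2,\qquad\qquad{\rm (ii)}\ \ \beta_l\sim x_l\ \mbox{ and }\ \partial_l\beta_l\sim1.\]
\end{lemma}
\begin{proof} (1) The relation $(x_l-\beta_l)h_l+\partial_lh_l=0$ is monic in $x_l$. There are $u,v\in\cO(X_{l-1})[x_l]$ with $uh_l+v\partial_lh_l=1$, and so $1/h_l=u+v(\beta_l-x_l)$. Hence $\cO(X_l)$ is finite over $\cO(X_{l-1})[\beta_l]$. Now use induction.

(2) By (1), each regular function on $X_{l-1}$ is bounded by a fixed power of $\sigma=\sigma_{l-1}$. Apply this to the coefficients of $h_l$ and to the inverse of its discriminant. For a suitable $c_0$, the roots $z_i\in\overline K$ of $h_l$ then satisfy $|z_i|\leq\sigma^{c_0}$ and $|z_i-z_{i'}|\geq\sigma^{-c_0}$ for $i\neq i'$. We have
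\[\beta_l=x_l+\sum_i(x_l-z_i)^{-1},\qquad\partial_l\beta_l=1-\sum_i(x_l-z_i)^{-2}.\]
If $|x_l-z_i|<\sigma^{-c_0}$ for some $i$, then the term with this index strictly dominates in both expressions, and (i) holds. Otherwise $|\beta_l-x_l|\leq\sigma^{c_0}<|\beta_l|$. Then $|x_l-z_i|=|x_l|>1$ for all $i$, and (ii) holds.
\end{proof}

Put $e_l=(3c_0)^{n-l}$ and $\gamma_l=\beta_l^{e_l}$. The map $\gamma=(\gamma_1,\dots,\gamma_n):X\to\A^n$ is finite. Choose a smooth projective $\overline X\supset X$ such that $\gamma$ extends to a morphism $\overline X\to\PP^n$. Let $B$ be the pull-back of the hyperplane at infinity. Its support is $\overline X\setminus X$. The {\it size} of $x\in X(K)$ is
\[\rho=\max(1,|\gamma_1|,\dots,|\gamma_n|).\]
One has $\rho=|s|^{-1}$ for a local equation $s$ of $B$ at the centre of $x$, and $\rho=1$ if and only if $x\in X(O)$. Choose $c_1\geq1$ such that all $x_l$ and all $\partial_i\gamma_l$ are sections of $\cO(c_1B)$, and put $c=nc_1$.

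Suppose $\rho>1$. Call the index $l$ {\it large} if $|\gamma_l|\geq\rho^{1/2}$. For such an index,
\[|\beta_l|\geq\rho^{1/(2e_l)}>\rho^{1/(3e_l)}\geq\sigma_{l-1}^{c_0}.\]
So Lemma 4.1 applies, and $|\partial_l\beta_l|\geq1$ and $|\partial_l\gamma_l|\geq1$. The function $\gamma_i$ depends only on $x_1,\dots,x_i$. Solving a triangular system, we find for every $l$ a tangent vector at $x$
\begin{equation}
\theta_l=\partial_l+\sum_{i>l}b_{li}\partial_i\quad\mbox{with }\theta_l\gamma_i=0\mbox{ for all large }i>l,
\end{equation}
where $b_{li}=0$ if $i$ is not large. By induction on $i$ one has $|b_{li}|\leq\rho^{(i-l)c_1}$. Hence $|b_{li}|\leq\rho^c$ and $|\theta_l\gamma_i|\leq\rho^c$ for all $l,i$.\\

\noindent{\it Description of the family $\Phi$.}\\
Let $Y=\A^{n-1}$, with coordinates $y_1,\dots,y_{n-1}$. Put $d=(2n-1)(n+1)$ and $d_l=d+n-l$. Choose homogeneous forms on $Y$,
\[Q_1,\dots,Q_{n-1}\mbox{ of degrees }d_1,\dots,d_{n-1},\qquad R_1,\dots,R_n\mbox{ of degree }d,\]
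such that at each point of $Y\setminus\{0\}$ {\it the forms that vanish have linearly independent differentials}. This is possible by Bertini's theorem. By Euler's identity, at most $n-2$ of the forms vanish at such a point.

Let $\nu>(2n-1)(2c+2)$ be an integer and put $g_l=\gamma_l^\nu$. Note that $c$ does not depend on $\nu$. Define functions on $X\times Y$ and on $X\times X\times Y$ by
\[\Phi(x,y)=\sum_{l=1}^{n-1}Q_l(y)x_l+\sum_{l=1}^nR_l(y)g_l(x),\qquad\Psi(a,x,y)=\Phi(x,y)-\Phi(a,y).\]
Then $\Phi(x,0)=0$. The second sum will dominate a given connection at the boundary once $\nu$ is big enough. The first sum pushes the critical points of $\Phi(\cdot,y)$ to the boundary as $y\to\infty$.

\begin{proposition} Let $a\in X(O)$, let $x\in X(K)$ have size $\rho$, and let $y\in K^{n-1}$. Suppose that $r:=\max_i|y_i|\geq1$ and $r\rho>1$. Then, at the point $(a,x,y)$,
\[\Delta:=\max_{l,i}\left(\left|\frac{\partial\Psi}{\partial x_l}\right|,\ r\left|\frac{\partial\Psi}{\partial y_i}\right|\right)\ \geq\ r^d\rho^{\nu-c-2}.\]
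\end{proposition}
\begin{proof} Functions on $X$ are evaluated at $x$, and forms at $y$, unless another argument is shown. Write $y=\varpi\eta$ with $\varpi\in K$, $|\varpi|=r$, and let $\bar\eta\neq0$ be the reduction of $\eta$. Call a form $P$ of our list {\it active} if $P(\bar\eta)\neq0$, that is, if $|P|=r^{\deg P}$. At most $n-2$ forms are not active. So there is a smallest $i_1\leq n-1$ such that $Q_{i_1}$ is active.

If $\rho=1$, then $r>1$ and $|\partial_{i_1}\Psi|=|Q_{i_1}|=r^{d_{i_1}}>r^d$, as required. Suppose now $\rho>1$, put $\Lambda=r^d\rho^\nu$, and assume that $\Delta<\Lambda\rho^{-c-2}$. We derive a contradiction in four steps.

\medskip\noindent (1) {\it The derivatives in $x$.} Put $Q_n=0$. By the choice of $\theta_l$,
\[\theta_l\Psi=Q_l+R_l\partial_lg_l+\sum_{i>l}b_{li}Q_i+\sum_{i>l,\ i\ \rm not\ large}R_i\theta_lg_i .\]
The left side is bounded by $\Delta\rho^c<\Lambda\rho^{-2}$. The first sum is bounded by $r^{d_l-1}\rho^c$, and the second by $r^d\rho^{\nu/2+c}\leq\Lambda\rho^{-2}$. Thus, for all $l$,
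\begin{equation}
|Q_l+R_l\partial_lg_l|\leq\max(\Lambda\rho^{-2},\ r^{d_l-1}\rho^c).
\end{equation}

\noindent (2) {\it The derivatives in $y$.} Put
\[t_{Q_l}=\varpi^{d_l}(x_l-a_l)\ \ (l<n),\qquad t_{R_l}=\varpi^d(g_l(x)-g_l(a)),\qquad T=\max_P|t_P|.\]
Call $P$ {\it leading} if $|t_P|=T$. Since $\max_l|g_l|=\rho^\nu>1$, we have $\max_l|t_{R_l}|=\Lambda$. So $T\geq\Lambda>\Delta$. Further
\[\varpi\frac{\partial\Psi}{\partial y_i}=\sum_Pt_P\frac{\partial P}{\partial y_i}(\eta).\]
Divide by an element of absolute value $T$ and reduce. This gives a linear relation between the differentials at $\bar\eta$ of the leading forms, with non-zero coefficients. By our choice of forms, some leading form is active. Euler's identity gives
\begin{equation}
\Big|\sum_P(\deg P)\,t_P\,P(\eta)\Big|<T .
\end{equation}
Only the active leading forms contribute terms of absolute value $T$. Hence {\it there are at least two active leading forms}.

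If $Q_l$ is leading, then $T\leq r^{d_l}\rho^c$. If $R_l$ is leading, then $T=\Lambda$ and $|\gamma_l|=\rho$, so $l$ is large. If $R_l$ is moreover active, then
\[|R_l\partial_lg_l|=\Lambda\,|\partial_l\beta_l/\beta_l|\geq\Lambda\rho^{-1},\]
and inequality (2) gives $\Lambda\rho^{-1}\leq r^{d_l}\rho^c$. So every active leading form of index $l$ satisfies $T\leq r^{d_l}\rho^{c+1}$. As such a form exists, $\rho^{\nu-c-1}\leq r^n$. Since $\nu-c-1>n(c+2)$, we obtain
\begin{equation}
\rho^{c+2}<r,\quad\mbox{and}\quad T<r^{d_l+1}\ \mbox{ if $Q_l$ or $R_l$ is active and leading}.
\end{equation}

\noindent (3) {\it The active leading forms have the same index.} Let $i_2$ be the smallest index with $|x_{i_2}-a_{i_2}|\geq1$. It exists, because $a\in X(O)$ and $x\notin X(O)$. For $l<i_2$ the point $(x_1,\dots,x_l)$ is congruent to $(a_1,\dots,a_l)$ and therefore lies in $X_l(O)$. Put $k=\min(i_1,i_2)$. We claim that $T\geq r^{d_k}$.

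If $i_2\leq i_1$, then $|t_{Q_k}|\geq r^{d_k}$. If $i_2>i_1$, then $|R_k\partial_kg_k|\leq r^d<r^{d_k}=|Q_k|$. So the left side of inequality (2) for $l=k$ equals $r^{d_k}$. This exceeds $r^{d_k-1}\rho^c$ by (4), and hence $r^{d_k}\leq\Lambda\rho^{-2}<T$. The claim is proved.

By the claim and (4), no form of index $l>k$ is both active and leading. For $l<k$ the form $Q_l$ is not active, and $R_l$ is not leading because $|t_{R_l}|\leq r^d<\Lambda$. Thus the active leading forms are exactly $Q_k$ and $R_k$.

\medskip\noindent (4) {\it The contradiction.} Now $k$ is large and $T=\Lambda\geq r^{d_k}$. The inequalities (2) and (4) give
\begin{equation}
|Q_k+R_k\partial_kg_k|\leq\Lambda\rho^{-2}.
\end{equation}
Since $|Q_k|\leq\Lambda$, we get $|R_k\partial_kg_k|\leq\Lambda$, that is, $|\partial_k\beta_k|\leq|\beta_k|$. This excludes case (i) of Lemma 4.1. In case (ii) one has $1<|x_k|\leq\rho$ and $x_k\partial_kg_k\sim\nu e_kg_k$. Put $u=Q_kx_k$ and $v=R_kg_k$. Then $u\sim t_{Q_k}Q_k(\eta)$ and $v\sim t_{R_k}R_k(\eta)$, so $|u|=|v|=\Lambda$. From (5), multiplied by $x_k$, and from (3) we obtain
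\[|u+\nu e_kv|<\Lambda,\qquad|d_ku+dv|<\Lambda.\]
Hence $|(d_k\nu e_k-d)v|<\Lambda$. This is impossible, since the integer $d_k\nu e_k-d$ is positive.
\end{proof}

\section{Differential equations at the boundary}

Let $E$ be a connection on the tower $X$. Choose a coherent $\cO_{\overline X}$-submodule $\cE$ of the direct image of $E$, with $\cE|_X=E$, and do the same for $E^\vee$. Choose $m\geq0$ such that, for every $l$ and every local equation $s$ of $B$, the vector field $s^m\partial_l$ is regular, preserves the ideal $(s)$, and preserves these two submodules. Now fix the integer $\nu$ of Section 4 such that
\[\nu>(2n-1)(2c+2)+m .\]

Put $W=X\times X\times Y$, with coordinates $(a,x,y)$, and
\[j:W\subset Z=X\times\overline X\times\PP^{n-1},\qquad Z^\circ=Z\setminus\{y=0\}.\]
Let $f:Z\to X$ be the first projection. The boundary of $W$ is the support of $B+H$, where $H$ is the hyperplane at infinity of $Y$. Local equations for $B$ and $H$ are denoted by $s$ and $t$. We study the connection $\cM=E\otimes e^\Psi$ on $W$, where $E$ is pulled back from the middle factor.

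\begin{lemma} Near each point $z\in Z^\circ\setminus W$ there is an $\cO_Z$-linear combination $\vartheta$ of the vector fields $s^m\partial/\partial x_l$ and $\partial/\partial y_i$ such that $\vartheta\Psi=(st)^{-1}$.
\end{lemma}
\begin{proof} Let $\psi_1,\dots,\psi_N$, with $N=2n-1$, be the partial derivatives of $\Psi$ with respect to the $x_l$ and the $y_i$. The functions $\phi_i=s^{\nu+c}t^{d+n}\psi_i$ are regular at $z$. An arc with centre $z$ and generic point in $W$ satisfies the hypotheses of Proposition 4.2, with $\rho=|s|^{-1}$ and $r=|t|^{-1}$. On such an arc $\max|\psi_i|\geq r^{d-1}\rho^{\nu-c-2}$, and therefore
\[\max_i|\phi_i|\geq|s^{2c+2}t^{n+1}|.\]
By Fact 3.4, the $N$th power of $s^{2c+2}t^{n+1}$ lies in $(\phi_1,\dots,\phi_N)$. Thus $\sum\alpha_i\psi_i=s^{-u}t^{-v}$ for certain $\alpha_i\in\cO_{Z,z}$, where
\[u=\nu+c-N(2c+2)\geq m+1,\qquad v=d+n-N(n+1)=n.\]
Multiplication by $s^{u-1}t^{v-1}$ gives the required $\vartheta$.
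\end{proof}

\begin{proposition} {\rm (1)} The map $j_!\cM\to j_*\cM$ is an isomorphism on $Z^\circ$.\\
{\rm (2)} The cohomology sheaves of $f_*j_*\cM$ are connections on $X$.
\end{proposition}
\begin{proof} For $k\in\mathbb{Z}$, let $\cE_k\subset j_*\cM$ be the pull-back of $\cE$, twisted by $k(B+H)$. The union of the $\cE_k$ is $j_*\cM$. Let $\nabla$ be the connection pulled back from $E$, so that $\cM$ carries $\nabla+d\Psi$. The vector field $\vartheta$ of Lemma 5.1 is regular and tangent to the fibres of $f$, and $\nabla_\vartheta$ preserves each $\cE_k$. For a local section $w$ of $\cE_{k-1}$ we have
\[(st)^{-1}w=(\nabla_\vartheta+\vartheta\Psi)w-\nabla_\vartheta w\ \in\ \cD_{Z/X}\cdot\cE_{k-1}.\]
Hence, {\it on $Z^\circ$, every $\cE_k$ generates $j_*\cM$ over $\cD_{Z/X}$}. The same argument applies to $\cM^\vee=E^\vee\otimes e^{-\Psi}$. Now (1) follows from Fact 3.2.

Since $j_*\cM$ is holonomic, some $\cE_k$ generates it over $\cD_Z$ on all of $Z$. On $Z\setminus H$ the functions $\partial\Psi/\partial a_l=-(\partial_l\Phi)(a,y)$ are regular. So there $\cE_k$ is stable under the action of the $\partial/\partial a_l$, and $\cD_Z\cdot\cE_k=\cD_{Z/X}\cdot\cE_k$. The open sets $Z\setminus H$ and $Z^\circ$ cover $Z$. Thus $\cE_k$ generates $j_*\cM$ over $\cD_{Z/X}$ everywhere, and Fact 3.3 gives (2).
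\end{proof}

\section{Global differential equations}

\begin{theorem} Let $E$ be a connection on a tower $X$. There is an inclusion of connections $E\subset N$ that kills $H^i_{dR}(X,E)$ for all $i\geq1$.
\end{theorem}
\begin{proof} For $n\leq1$ take the universal extension of $H^1_{dR}(X,E)\otimes\cO_X$ by $E$. Let $n\geq2$, and keep the notation of Section 5. Let $p:X\times Y\to X$ and $q:X\times Y\to Y$ be the projections. Put
\[F_*=q_*(p^\circ E\otimes e^\Phi),\qquad F_!=q_!(p^\circ E\otimes e^\Phi),\]
and, for $M\in D(Y)$,
\[S(M)=p_!(q^\circ M\otimes e^{-\Phi}).\]
The relative dimensions of $q$ and $p$ are $n$ and $n-1$. So Fact 3.1(1) gives a bijection, natural in $M$,
\begin{equation}
\Hom(M,F_*)=\Hom(S(M),E[1]).
\end{equation}
Since $\Phi(x,0)=0$, we have $S(\delta_0)=\cO_X$. In particular
\begin{equation}
H^i_{dR}(X,E)=\Hom(\delta_0[1-i],F_*).
\end{equation}

Factor $j$ as
\[W\stackrel{j_1}{\longrightarrow}X\times\overline X\times Y\stackrel{j_2}{\longrightarrow}Z,\]
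and let $\pi:W\to X\times Y$ be the map $(a,x,y)\mapsto(a,y)$. It is the composite of $j_1$ and a proper map $\bar\pi$. By Fact 3.1(3),
\begin{equation}
\pi_*\cM=q^\circ F_*\otimes e^{-\Phi},\qquad\pi_!\cM=q^\circ F_!\otimes e^{-\Phi}.
\end{equation}

\noindent (a) {\it Claim}: $F_*\cong M_0\oplus A$, where $M_0$ is a holonomic module and $A$ is a direct sum of objects $\delta_0[k]$ with $k\geq1$.

By Proposition 5.2(1), the map $j_{1!}\cM\to j_{1*}\cM$ is an isomorphism above $Y\setminus\{0\}$. Apply $\bar\pi_*$ and use (8). It follows that the cone $C$ of $F_!\to F_*$ is supported at $0$. As $q$ is affine, $F_*\in D^{\leq0}$ and $F_!\in D^{\geq0}$. Let $A$ be the truncation of $F_*$ in negative degrees and let $M_0=\mathcal H^0(F_*)$. The composite $A\to F_*\to C$ is injective on cohomology, because $F_!$ has no cohomology in negative degrees. So $A$ is supported at $0$. By Fact 3.1(4), $A$ has the stated form and $A\to C$ has a left inverse. Hence $A\to F_*$ has a left inverse, which proves the claim.

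\medskip\noindent (b) {\it Claim}: $S(M_0)$ is a connection, placed in degree $0$.

The map $j_{2!}j_{1*}\cM\to j_{2*}j_{1*}\cM=j_*\cM$ is an isomorphism. On $Z\setminus H$ this is clear. On $Z^\circ$ it follows from Proposition 5.2(1), which also identifies $j_{1*}\cM$ with $j_{1!}\cM$ there. The maps $f$ and $\bar\pi$ are proper, and $fj_2=p\bar\pi$. Using (8) we find
\[S(F_*)=p_!\pi_*\cM=p_!\bar\pi_!j_{1*}\cM=f_*j_{2!}j_{1*}\cM\cong f_*j_*\cM .\]
The cohomology sheaves of this complex are connections, by Proposition 5.2(2). The complex lies in $D^{\leq0}$, since $fj$ is affine. Both properties pass to the direct summand $S(M_0)$. Finally $S(M_0)\in D^{\geq0}$, since $p$ is affine. This proves the claim.

\medskip\noindent (c) Under (6), the inclusion $M_0\to F_*$ corresponds to a morphism $\epsilon:S(M_0)\to E[1]$. By (b), it is the class of an exact sequence of connections
\[0\to E\to N\to S(M_0)\to0 .\]
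Let $\xi\in H^i_{dR}(X,E)$ with $i\geq1$, and view it by (7) as a morphism $\delta_0[1-i]\to F_*$. One has $\Hom(\delta_0[1-i],\delta_0[k])=0$ for $k\geq1$. So by (a) this morphism factors through $M_0$. By the naturality of (6), the morphism $\xi:\cO_X[1-i]\to E[1]$ factors through $\epsilon$. The composite of $\epsilon$ with $E[1]\to N[1]$ is zero. Hence $E\subset N$ kills $\xi$.
\end{proof}

Combining this with Proposition 2.1 and Lemmas 2.2 and 2.4, we obtain the main result.

\begin{theorem} A variety that is finite \'etale over a tower is a de Rham $K(\pi,1)$. Every smooth variety has a basis of affine open sets that are de Rham $K(\pi,1)$.
\end{theorem}

\begin{corollary} Let $X$ be finite \'etale over a tower of dimension $n$.\\
{\rm (1)} For each $E$, a single inclusion of connections kills all $H^i_{dR}(X,E)$ with $i\geq1$.\\
{\rm (2)} $H^i(G_X,V)$ has finite dimension for every finite dimensional $G_X$-module $V$, and the cohomological dimension of $G_X$ is $n$.\\
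{\rm (3)} The bounded derived category of the category of connections on $X$ is a full subcategory of $D(X)$.
\end{corollary}
\begin{proof} (1) Apply the push-out in the proof of Lemma 2.2 to the extension given by Theorem 6.1.

(2) The spaces $H^i_{dR}(X,E)$ have finite dimension. They vanish for $i>n$, since $X$ is affine. Take a finite map $g:X\to\A^n$ and $E_0=e^{x_1^2+\dots+x_n^2}$. Then $H^n_{dR}(\A^n,E_0)\neq0$. The trace on differential forms shows that this space injects into $H^n_{dR}(X,g^*E_0)$.

(3) For connections $E_1,E_2$, the groups of morphisms $E_1\to E_2[i]$ in the two categories are $H^i(G_X,V(E_1^\vee\otimes E_2))$ and $H^i_{dR}(X,E_1^\vee\otimes E_2)$. These agree by Theorem 6.2. The case of complexes follows by truncation.
\end{proof}

\section{Examples}

\begin{example} The following varieties are de Rham $K(\pi,1)$: products of open subsets of $\A^1$, in particular affine spaces and tori; the moduli spaces $M_{0,n}$; the spaces of ordered, or of unordered, configurations of points in $\A^1$.\\
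{\rm All but the last are towers. For $M_{0,n}$ take $h_l=x_l(x_l-1)\prod_{i<l}(x_l-x_i)$, and for ordered configurations take $h_l=\prod_{i<l}(x_l-x_i)$. The last case follows from Lemma 2.2.}\hfill$\Box$
\end{example}

\begin{example} Let $U$ be the ring of the power series in $x_1,\dots,x_n$ whose partial derivatives of all orders span a finitely generated $\C[x_1,\dots,x_n]$-module. Every closed differential form of positive degree with coefficients in $U$ has a primitive with coefficients in $U$.\\
{\rm The ring $U$ is a direct limit of connections on $\A^n$, and $\Hom(E,U)=V(E)^*$. So $U\cong U_{\A^n}$, and Proposition 2.1(c) applies.

Integration along a coordinate does not prove this. For $e^{x_1x_2}dx_1\wedge dx_2$ it produces the coefficient $(e^{x_1x_2}-1)/x_2$, which is entire but does not lie in $U$. With $x_1=u+v$ and $x_2=u-v$, a primitive with coefficients in $U$ is $-2e^{-v^2}\big(\int_0^ue^{t^2}dt\big)\,dv$.}\hfill$\Box$
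\end{example}

\begin{example} The affine quadric $X:\ x_1^2+x_2^2+x_3^2=1$ is not a de Rham $K(\pi,1)$.\\
{\rm It is simply connected and $H^2_{dR}(X,\cO_X)=H^2(X^{an},\C)\neq0$. For any inclusion $\cO_X\subset N$, the sheaf of horizontal holomorphic sections of $N$ is constant and has $\C$ as a direct summand. So the inclusion kills no non-zero class. Thus Achinger's theorem, that all connected affine schemes in characteristic $p$ are $K(\pi,1)$, has no literal analogue here, and the passage to small open sets in Theorem 6.2 is necessary.}\hfill$\Box$
\end{example}

\begin{remark}{\rm Apart from Example 7.3 the arguments are algebraic, and they hold over any algebraically closed field of characteristic 0. Proposition 4.2 uses that the fibres of a tower are open subsets of $\A^1$. We do not know whether all of Artin's iterated fibrations, with fibres of arbitrary genus, are de Rham $K(\pi,1)$.}
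\end{remark}

\noindent{\bf References}\\
\noindent [A] P.~Achinger -- {\it Wild ramification and $K(\pi,1)$ spaces} -- Invent. Math. 210, 453--499, 2017.\\
\noindent [B] A.~Beilinson -- {\it On the derived category of perverse sheaves} -- Lecture Notes in Math. 1289, 27--41, 1987.\\
\noindent [B-H-T] V.Q.~Bao, P.H.~Hai and D.V.~Thinh -- {\it Cohomology of the differential fundamental group of algebraic curves} -- Bull. Sci. Math., 2025.\\
\noindent [Br] S.A.~Broughton -- {\it Milnor numbers and the topology of polynomial hypersurfaces} -- Invent. Math. 92, 217--241, 1988.\\
\noindent [E-H] H.~Esnault and P.H.~Hai -- {\it The Gauss--Manin connection and Tannaka duality} -- Int. Math. Res. Not., 2006.\\
\noindent [H-B-B] P.H.~Hai, V.Q.~Bao and T.P.Q.~Bao -- {\it Tannakian duality and Gauss--Manin connections for a family of curves} -- preprint.\\
\noindent [H-T-T] R.~Hotta, K.~Takeuchi and T.~Tanisaki -- {\it D-modules, perverse sheaves, and representation theory} -- Progress in Math. 236, Birkh\"auser, 2008.\\
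\noindent [Jan] J.C.~Jantzen -- {\it Representations of algebraic groups} -- 2nd ed., AMS, 2003.\\
\noindent [K-L] N.~Katz and G.~Laumon -- {\it Transformation de Fourier et majoration de sommes exponentielles} -- Publ. Math. IH\'ES 62, 1985.\\
\noindent [K-P-T] L.~Katzarkov, T.~Pantev and B.~To\"en -- {\it Algebraic and topological aspects of the schematization functor} -- Compos. Math. 145, 633--686, 2009.\\
\noindent [Kw] H.J.~Kweon -- {\it A uniform construction of cohomology theories of varieties via fundamental groupoids} -- arXiv:2602.12718.\\
\noindent [L-S] J.~Lipman and A.~Sathaye -- {\it Jacobian ideals and a theorem of Brian\c{c}on--Skoda} -- Michigan Math. J. 28, 199--222, 1981.\\
\noindent [N] M.V.~Nori -- {\it Constructible sheaves} -- In: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Institute, 2002.\\
\noindent [SGA4] M.~Artin, A.~Grothendieck and J.-L.~Verdier -- {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Expos\'e XI -- Lecture Notes in Math. 305, 1973.\\
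\noindent [vdP-R] M.~van der Put and M.~Reversat -- {\it A local--global problem for linear differential equations} -- Pacific J. Math. 238, 171--199, 2008.

\end{document}
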